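\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{times,amssymb,amsthm,enumerate,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\tot}[1]{\big[\!\big[ #1 \big]\!\big]}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title[Localised conditions for the failure of the inviscid limit]{Localised necessary conditions for the failure of the inviscid limit in the Navier-Stokes equations with curved boundary}
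\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We `zoom in' on the boundary layer of uniformly bounded planar Navier-Stokes solutions $u^\nu$ with no-slip condition on a curved boundary. We prove that $u^\nu$ converges to the Euler solution as $\nu \to 0$ if and only if
\begin{equation*}
\frac1\nu \int_0^{T-\nu} \int_{\dist(x,\p\Omega)<\nu} |u^\nu(x,t+\nu) - u^\nu(x,t)|^2 \,dx\,dt \to 0.
\end{equation*}
Thus Kato's criterion may be replaced by a condition on increments in time alone. A second version of the criterion requires no smallness. Both follow from a Liouville theorem for translation-invariant probability measures on bounded entire solutions in the half-plane. In particular, a mild bounded ancient solution in the half-plane vanishes if it is periodic in time and almost periodic along the boundary. The Liouville theorem is proved by an energy estimate on thin stream tubes of the time-averaged flow.
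\end{abstract}
\maketitle

\textit{Keywords}: Navier-Stokes equations, inviscid limit, ancient solutions, Liouville theorems

\tableofcontents

\section{Introduction}

This paper concerns bounded solutions of the Navier-Stokes equations in a half-space, and what they say about flows near a curved wall. Koch, Nadirashvili, Seregin, and {\v S}ver{\'a}k~\cite{knss} showed that `zooming in' on a singularity produces a \emph{mild bounded ancient solution}, that is, a bounded solution of the integral form of the equations for all negative times. Seregin and {\v S}ver{\'a}k~\cite{sereginsverak} treated flat boundaries, and Albritton and Barker~\cite{albrittonbarker} treated curved ones. The boundary case leads to the following statement:
\begin{center}
\textbf{Conjecture}. Mild bounded ancient solutions in the half-space vanish.
\end{center}
In the whole space, Alp{\"o}ge and Buckmaster have announced a Type~I discretely self-similar singularity (see the account in~\cite[Section 1.4]{leiren}), which would disprove the corresponding conjecture. With a no-slip boundary, the problem is open even in two dimensions. Seregin~\cite{seregin2d} settled the planar case under a uniform bound on the kinetic energy. Giga, Hsu, and Maekawa~\cite{ghm} assumed Type~I decay and one-signed vorticity. Both hypotheses impose decay.

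The same solutions govern the inviscid limit. Let $\Omega \subset \R^n$ ($n=2,3$) be a bounded smooth domain, and let $u^\nu$ be weak Leray-Hopf solutions of
\begin{equation}
\label{eq:nse}
\left\lbrace
\begin{aligned}
\p_t u^\nu - \nu \Delta u^\nu + u^\nu \cdot \nabla u^\nu + \nabla p^\nu &= 0 & &\text{ in } \Omega \times ]0,T[ \\
\div u^\nu &= 0 & &\text{ in } \Omega \times ]0,T[ \\
u^\nu &= 0 & &\text{ on } \p\Omega \times ]0,T[,
\end{aligned}
\right.
\end{equation}
where $\nu$ runs through a sequence tending to zero. Let $U \in C^\infty(\overline\Omega \times [0,T])$ be a solution of the Euler equations tangent to $\p\Omega$, and suppose that
\begin{equation}
\label{eq:data}
u^\nu(\cdot,0) \to U(\cdot,0) \text{ in } L_2(\Omega).
\end{equation}
We say that the \emph{inviscid limit holds} if $\sup_{0 \leq t \leq T} \norm{u^\nu - U}_{L_2(\Omega)} \to 0$.

Kato~\cite{kato} proved that this happens exactly when the dissipation vanishes in a boundary layer of width $\nu$. There are many variants. They involve the wall stress~\cite{temamwang,bardostiti}, its sign~\cite{ckv}, tangential derivatives~\cite{wang}, or the kinetic energy in the layer~\cite{kelliher}. Constantin, Elgindi, Ignatova, and Vicol~\cite{ceiv} studied uniformly bounded flows in the half-plane and showed that uniform integrability of a tangential derivative near the wall suffices. We also work with uniformly bounded flows:
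\begin{equation}
\label{eq:bounded}
|u^\nu| \leq M \text{ in } \Omega \times ]0,T[ \; \text{ for all } \nu.
\end{equation}

Each of the above conditions restricts the size or the spatial structure of the flow near the wall. None of them rules out a slowly evolving pattern of eddies with speed of order one and sizes down to $\nu$. We therefore ask:
\begin{center}
\textbf{Q}. Can the inviscid limit fail without oscillation in \emph{time} at frequency $1/\nu$?
\end{center}

For bounded planar flows, it cannot. Given $K,S>0$, we define
\begin{equation}
\label{eq:J}
J_\nu(K,S) = \frac1\nu \int_0^{T-S\nu} \int_{\{x \in \Omega \,:\, \dist(x,\p\Omega) < K\nu\}} |u^\nu(x,t+S\nu) - u^\nu(x,t)|^2 \,dx\,dt.
\end{equation}

\begin{theorem}
\label{thm:main}
Let $\Omega \subset \R^2$ be a bounded smooth domain, and assume \eqref{eq:nse}--\eqref{eq:bounded}. The following are equivalent:
\begin{enumerate}[(i)]
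\item The inviscid limit holds.
\item $J_\nu(K,S) \to 0$ as $\nu \to 0$, for at least one pair $K,S > 0$.
\item There exist $a < 1/2$ and $B < \infty$ such that
\begin{equation}
\limsup_{\nu \to 0} J_\nu(K,S) \leq B K^a \; \text{ for all } K \geq 1, \; S > 0.
\end{equation}
\end{enumerate}
\end{theorem}

For example, $J_\nu(1,1)$ is at most $2M$ times the $L_1$ norm of $\p_t u^\nu$ over the layer of width $\nu$. Hence, the inviscid limit holds if $\p_t u^\nu$ is uniformly integrable near the wall. It also holds if the $u^\nu$ have a common modulus of continuity in time there. Condition (iii) allows an arbitrary constant $B$. It shows that oscillations confined to Kato's layer are harmless, however strong they are. In Section~\ref{sec:criterion}, we prove a version for a portion of the boundary, Theorem~\ref{thm:local}. \\

The proof begins by magnifying the flow by the factor $1/\nu$ about a boundary point. We choose this point at random, so the `blow-up limit' is a probability measure on bounded solutions in $\R^2_+ \times \R$. It is invariant under translation in $x_1$ and $t$, and we call such a measure a \emph{stationary law} (Definition~\ref{def:law}). The heart of the paper is the following result.

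\begin{theorem}[Liouville theorem]
\label{thm:liouville}
Let $\bP$ be a stationary law, with expectation $\bE$. Suppose that, for some $a<1/2$ and $B<\infty$,
\begin{equation}
\label{eq:hyp}
\bE \int_0^R |v(0,x_2,S) - v(0,x_2,0)|^2 \,dx_2 \leq B R^a \; \text{ for all } R \geq 1, \; S>0.
\end{equation}
Then $v \equiv 0$ almost surely.
\end{theorem}

No decay, smallness, or sign is required of the time-averaged flow. This gives a case of the conjecture in which the solution is not assumed to decay in any variable.

\begin{corollary}
\label{cor:periodic}
Let $v$ be a mild bounded ancient solution in $\R^2_+$ which is $P$-periodic in time (for example, steady). Then, for all $H>0$,
\begin{equation}
\label{eq:meanzero}
\lim_{X \to \infty} \, \sup_{b \in \R} \, \frac1X \int_{-P}^0 \int_0^H \int_b^{b+X} |\nabla v|^2 \,dx_1\,dx_2\,dt = 0.
\end{equation}
If, in addition, $v$ is almost periodic in $x_1$, then $v \equiv 0$.
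\end{corollary}

The difficulty in Theorem~\ref{thm:liouville} is that a bounded flow may carry energy toward the wall at a fixed rate through every height $R$. The usual local energy estimate therefore only shows that the dissipation per unit length is finite. We split the flow into its time average $\bar v$ and a fluctuation, and we test the equation for $\bar v$ with its stream function \emph{truncated at level $L$}. The flux through height $R$ is then $o(L/\sqrt R)$, and the viscous exchange across the sides of the stream tube is $o((\sqrt R/L)^{1/2})$. Both vanish when $L = \sqrt R$. The energy passed from $\bar v$ to the fluctuation cancels against a second energy identity. To justify the cancellation, we use the decay of planar vorticity away from the wall.

Testing a steady flow with functions of its stream function is the idea behind the Prandtl-Batchelor theorem~\cite{batchelor}. Sun and Zhang~\cite{sunzhang} recently used a truncated stream function in their Liouville theorem for steady half-plane flows with finite Dirichlet integral and non-zero constant boundary velocity. Our rescaling procedure follows~\cite[Section 4]{albrittonbarker} and, like it, rests on the $L_\infty$ theory of Abe~\cite{abe}. The invariant measures are obtained by the averaging argument of Krylov and Bogolyubov.

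Our results are partial. We neither prove nor disprove the conjecture, even for steady planar flows, and~\eqref{eq:bounded} is an assumption. We observe in Proposition~\ref{pro:mild} that the full conjecture would imply the inviscid limit for every family satisfying~\eqref{eq:bounded}.

Two standard computations are deferred to the appendix. Appendix~\ref{sec:dirichlet} treats a Dirichlet problem with non-decaying data, and Appendix~\ref{sec:relative} recalls how the wall stress controls the inviscid limit.

\subsubsection*{Notation}

We write $\R^2_+ = \{x_2>0\}$ and $\curl \chi = (\p_2\chi,-\p_1\chi)$. For a divergence-free field $v$ on $\R^2_+$ vanishing on the boundary, we set
\begin{equation}
\psi(x) = \int_0^{x_2} v_1(x_1,y)\,dy, \qquad \omega = \p_1 v_2 - \p_2 v_1.
\end{equation}
Then $v = \curl\psi$, $\omega = -\Delta\psi$, and
\begin{equation}
\label{eq:lamb}
v \cdot \nabla v = \tfrac12 \nabla |v|^2 + \omega \nabla\psi.
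\end{equation}
A subscript $\epsilon$ denotes mollification in time. Subsequences are not relabelled.

\section{Rescaling procedure}
\label{sec:rescaling}

For $A>0$, let $\cK(A)$ be the set of maps $v \colon \overline{\R^2_+} \times \R \to \R^2$ which vanish on $\{x_2=0\}$ and satisfy
\begin{equation}
\label{eq:K}
\norm{v(\cdot,t)}_{C^{1,\frac12}(\overline{\R^2_+})} \leq A, \qquad |v(x,t)-v(x,s)| \leq A|t-s|^{\frac12}
\end{equation}
for all $x,t,s$. Under locally uniform convergence, $\cK(A)$ is a compact metric space. By interpolation, $\nabla v(x,t)$ is a continuous function of $(v,x,t)$.

\begin{definition}[Stationary law]
\label{def:law}
Let $\cS(A)$ be the closed set of divergence-free $v \in \cK(A)$ which solve the Navier-Stokes equations with unit viscosity in $\R^2_+ \times \R$, against divergence-free test functions. A \emph{stationary law} is a Borel probability measure on some $\cS(A)$ which is invariant under all translations in $x_1$ and $t$.
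\end{definition}

We use the following form of Abe's theorem, see~\cite[Theorem 1.1, Proposition 3.5]{abe} and~\cite[Section 4.2]{albrittonbarker}.

\begin{pro}[Smoothing for bounded data]
\label{pro:abe}
Let $\Omega \subset \R^n$ ($n \geq 2$) be a bounded $C^3$ domain. There exist $\kappa \in ]0,1[$ and $C>0$ with the following property. Let $W_0 \in C(\overline\Omega)$ be divergence free, vanish on $\p\Omega$, and satisfy $|W_0| \leq N$, where $N \geq 1$. Then the solution $W$ with unit viscosity and initial data $W_0$ exists up to time $T_0 = \kappa N^{-2}$, and on $\Omega \times [T_0/2,T_0]$,
\begin{equation}
|\nabla W| \leq CN^2, \qquad [\nabla W]_{C^{1/2}_x} \leq CN^{\frac52}, \qquad [W]_{C^{1/2}_t} \leq CN^2.
\end{equation}
\end{pro}

Assume~\eqref{eq:nse} and~\eqref{eq:bounded}, with $M \geq 1 \geq \nu$. Then $u^\nu$ is smooth on $\overline\Omega \times ]0,T]$. We apply Proposition~\ref{pro:abe} and weak-strong uniqueness to $W(x,t) = \nu^{-1} u^\nu(x,t_0+t/\nu)$ with $N = M/\nu$ and $t_0>0$. This gives
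\begin{equation}
\label{eq:katoscale}
\nu |\nabla u^\nu| + \nu^{\frac32} [\nabla u^\nu]_{C^{1/2}_x} + \nu^{\frac12} [u^\nu]_{C^{1/2}_t} \leq C(\Omega,M) \quad \text{ on } \overline\Omega \times [\nu,T].
\end{equation}

Now let $n=2$. Let $\Gamma \subset \p\Omega$ be a finite union of arcs, possibly all of $\p\Omega$. We parametrise the boundary by arclength $\sigma$, so that the tangent and the inner normal form a rotation matrix $O(\sigma)$. Let $\Phi(\sigma,d)$ be the point at distance $d$ along the inner normal. For $0 \leq d \leq d_0$, these are smooth coordinates with Jacobian $1+\mathrm{O}(d)$. We define $J_\nu^\Gamma(K,S)$ as in~\eqref{eq:J}, with the spatial integral taken over $\Phi(\Gamma \times ]0,K\nu[)$.

\begin{pro}[Blow-up limit]
\label{pro:law}
Assume~\eqref{eq:nse} and~\eqref{eq:bounded}. Every sequence $\nu \to 0$ has a subsequence along which, for some stationary law $\bP$ and all $K,S>0$,
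\begin{align}
\label{eq:stresslimit}
\int_\nu^T \int_\Gamma \nu |\nabla u^\nu| \,d\sigma\,dt &\to |\Gamma| T \; \bE |\p_2 v(0,0,0)|, \\
\label{eq:Jlimit}
J^\Gamma_\nu(K,S) &\to |\Gamma| T \; \bE \int_0^K |v(0,x_2,S)-v(0,x_2,0)|^2 \,dx_2.
\end{align}
Moreover, the limit in~\eqref{eq:Jlimit} is at most $C(\Omega,M) S^2$.
\end{pro}

\begin{proof}
\emph{Step 1: Flattening the boundary.} Let $\theta$ be a smooth cut-off, equal to one on $[0,d_0/2]$ and zero beyond $d_0$. Let $\pi(t)$ be the point of $[\nu,T]$ nearest to $t$. For $z = (\sigma,t_0)$, define
\begin{equation}
v_{\nu,z}(x,t) = \theta(\nu x_2) \, O(\sigma+\nu x_1)^{-1} u^\nu\big( \Phi(\sigma+\nu x_1,\nu x_2), \pi(t_0+\nu t) \big).
\end{equation}
By~\eqref{eq:katoscale}, these fields belong to a fixed $\cK(A)$. Let $\bP_\nu$ be the law of $v_{\nu,z}$ when $z$ is uniformly distributed on $\Gamma \times [\sqrt\nu,T-\sqrt\nu]$. Along a subsequence, $\bP_\nu$ converges weakly to a probability measure $\bP$ on $\cK(A)$.

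\emph{Step 2: Passage to the limit.} Translating $v_{\nu,z}$ by $(b,s)$ in $(x_1,t)$ is the same as translating $z$ by $\nu(b,s)$. This changes the distribution of $z$ by $\mathrm{O}(\nu)$ in total variation. Hence, $\bP$ is invariant.

Each $v$ in the support of $\bP$ is a limit of fields $v_{\nu,z}$ with $z = z(\nu)$ as above. The rigid rescalings
\begin{equation}
\label{eq:rigid}
O(\sigma)^{-1} u^\nu\big(\Phi(\sigma,0) + \nu O(\sigma) x, \, t_0+\nu t\big)
\end{equation}
have the same limit, uniformly on compact subsets of $\R^2_+ \times \R$. They solve the equations with unit viscosity, so $v \in \cS(A)$.

The quantities under the expectations in \eqref{eq:stresslimit}--\eqref{eq:Jlimit} are continuous on $\cK(A)$. On $\p\Omega$, the tangential derivative of $u^\nu$ vanishes. Both limits therefore follow by changing variables with $\Phi$. The omitted time intervals contribute $\mathrm{O}(\sqrt\nu)$.

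\emph{Step 3: Bound on the increments.} The energy inequality gives $\nu\int_0^T \norm{\nabla u^\nu}_{L_2}^2 \,dt \leq M^2|\Omega|$. Hence, $\nu \norm{\nabla u^\nu(t_1)}_{L_2}^2 \leq C/\nu$ for some $t_1 \in ]0,\nu[$. Multiplying~\eqref{eq:nse} by $\p_t u^\nu$, we obtain
\begin{equation}
\norm{\p_t u^\nu}_{L_2}^2 + \nu \frac{d}{dt} \norm{\nabla u^\nu}_{L_2}^2 \leq M^2 \norm{\nabla u^\nu}_{L_2}^2.
\end{equation}
Thus $\int_\nu^T \norm{\p_t u^\nu}_{L_2}^2 \,dt \leq C/\nu$, and the times $t \geq \nu$ contribute at most $CS^2$ to $J_\nu^\Gamma(K,S)$. The times $t<\nu$ contribute $\mathrm{O}(K\nu)$.
\end{proof}

\section{Liouville theorem}
\label{sec:liouville}

In this section, we prove Theorem~\ref{thm:liouville}. Constants may depend on $A$, $B$, and $a$.

\subsection{\emph{A priori} estimates for entire solutions}

The first lemma is where we use the scalar vorticity equation.

\begin{lemma}[Decay away from the boundary]
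\label{lem:decay}
Let $v \in \cS(A)$ and $Z = B(x,R/8) \times ]t-R,t+R[$, where $x_2 = R \geq 1$. Then, for $2 \leq p < \infty$,
\begin{equation}
\fint_Z |\nabla v|^p \leq C_p R^{-\frac p2}, \qquad \fint_Z |\nabla\omega|^2 \leq CR^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
The vorticity is bounded. By interior Schauder theory, it is a classical solution of $\p_t\omega + v\cdot\nabla\omega = \Delta\omega$. Let $0 \leq \zeta \leq 1$ be supported in $B(x,R/2) \times ]t-2R,t+2R[$ and equal to one on $B(x,R/4) \times ]t-R,t+R[$, with first and second derivatives bounded by $C/R$. Let $q \geq 2$ be even. Multiplying the equation by $\omega^{q-1}\zeta^{q+2}$ gives
\begin{equation}
\label{eq:cacc}
D := \iint \omega^{q-2} |\nabla\omega|^2 \zeta^{q+2} \leq \frac CR \iint (\omega\zeta)^q.
\end{equation}
Set $Y = \iint (\omega\zeta)^{q+2}$. We write one factor $\omega$ as $\p_1v_2-\p_2v_1$ and integrate by parts. Since $v$ and $\omega$ are bounded,
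\begin{equation}
Y \leq C Y^{\frac12} D^{\frac12} + \frac CR \iint (\omega\zeta)^q.
\end{equation}
By~\eqref{eq:cacc} and H{\"o}lder's inequality, $Y \leq CR^{-1} Y^{\frac{q}{q+2}} R^{\frac{6}{q+2}}$. That is, $Y \leq CR^{3-\frac{q+2}{2}}$.

The second assertion now follows from~\eqref{eq:cacc} with $q=2$. The first follows, with $q+2 \geq p$, from the interior div-curl estimate
\begin{equation*}
\fint_{B(x,R/8)} |\nabla v|^p \leq C \fint_{B(x,R/4)} |\omega|^p + CR^{-p}. \qedhere
\end{equation*}
\end{proof}

The second lemma takes the place of a pressure estimate. The function $f_\epsilon$ below represents a `parasitic' pressure gradient.

\begin{lemma}[Time derivative of the stream function]
\label{lem:psit}
Let $v \in \cS(A)$. For each $\epsilon>0$, there is a continuous function $f_\epsilon(t)$ such that
\begin{equation}
\label{eq:feps}
|\p_t\psi_\epsilon(x,t) - f_\epsilon(t)x_2| \leq C\log(2+x_2),
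\end{equation}
with $C$ independent of $\epsilon$. If $f_\epsilon \equiv 0$ along a sequence $\epsilon \to 0$, then
\begin{equation}
\label{eq:psit}
|\p_t\psi| \leq C\log(2+x_2).
\end{equation}
Whenever~\eqref{eq:psit} holds, we have, for almost every $t$,
\begin{equation}
\label{eq:weak}
\int_{\R^2_+} (\p_t\psi+\omega)\Delta\chi \,dx = \int_{\R^2_+} (v\cdot\nabla v)\cdot\curl\chi \,dx
\end{equation}
for all compactly supported $\chi \in C^2(\overline{\R^2_+})$ with $\chi = \p_2\chi = 0$ on $\{x_2=0\}$.
\end{lemma}

\begin{proof}
Let $G = \p_t\psi_\epsilon + \omega_\epsilon$. We mollify the equations in time and test with $\curl\chi$, where $\chi \in C^\infty_0(\R^2_+)$:
\begin{equation}
\label{eq:weakeps}
\int G\Delta\chi \,dx = \int \div (v\otimes v)_\epsilon \cdot \curl\chi \,dx.
\end{equation}
Hence, $\Delta G = \div\div F$ with $|F|+|\nabla F| \leq C$. On the boundary, $G = \omega_\epsilon$ is bounded by $C$. Also, $|G| \leq C_\epsilon(1+x_2)$, because $|\psi| \leq Ax_2$. Lemma~\ref{lem:dirichlet} gives~\eqref{eq:feps}. In particular, $f_\epsilon$ is the uniform limit of $\p_t\psi_\epsilon/x_2$ as $x_2 \to \infty$, so it is continuous. Letting $\epsilon \to 0$ in~\eqref{eq:feps} and~\eqref{eq:weakeps} gives~\eqref{eq:psit} and~\eqref{eq:weak}. The class of test functions is enlarged by density in $H^2_0$.
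\end{proof}

\subsection{Averaging}

Let $\bP$ satisfy~\eqref{eq:hyp}. We may assume that $a \geq 0$.

\subsubsection*{Step 1: Mean flow and fluctuation}

By Birkhoff's ergodic theorem and~\eqref{eq:K}, the limit
\begin{equation}
\bar v(x) = \lim_{S\to\infty} \frac1S \int_0^S v(x,t)\,dt
\end{equation}
exists in $C^1_{\rm loc}(\overline{\R^2_+})$ almost surely. It is the conditional expectation of $v(x,t)$ with respect to the time-invariant events. We write
\begin{equation}
v = \bar v + w, \qquad \psi = \bar\psi+\tilde\psi, \qquad \omega = \bar\omega+\tilde\omega.
\end{equation}

For a field $g$ built from these quantities, their derivatives, and functions of $x_2$, we set
\begin{equation}
\la g\ra(x_2) = \bE \int_0^1\!\!\int_0^1 g \,dx_1\,dt, \qquad \tot{g} = \int_0^\infty \la g\ra \,dx_2.
\end{equation}
We will repeatedly use two rules. First, $\la\p_1 g\ra = \la\p_t g\ra = 0$ by invariance, so we may integrate by parts inside $\tot{\cdot}$. Second, if $h$ is independent of time, then $\la h\,g\ra = 0$ whenever $g$ is $\tilde\psi$ or one of its spatial derivatives.

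By~\eqref{eq:hyp}, Jensen's inequality, and the Cauchy-Schwarz inequality,
\begin{equation}
\label{eq:w}
\int_0^R \la|w|^2\ra \,dx_2 \leq BR^a, \qquad \sup_{x_2 \leq R} \la\tilde\psi^2\ra \leq BR^{1+a} \qquad (R \geq 1).
\end{equation}
Since $\p_t\psi_\epsilon = \p_t\tilde\psi_\epsilon$, we have $\la|\p_t\psi_\epsilon|^2\ra \leq C_\epsilon x_2^{1+a}$ for $x_2 \geq 1$. Dividing~\eqref{eq:feps} by $x_2 \to \infty$ shows that $f_\epsilon \equiv 0$ almost surely. Thus \eqref{eq:psit}--\eqref{eq:weak} hold almost surely.

\subsubsection*{Step 2: The energy exchange is finite}

Lemma~\ref{lem:decay} and Jensen's inequality imply $\int_R^{2R} \la|\nabla\bar v|^p\ra \,dx_2 \leq C_pR^{1-\frac p2}$ for $R \geq 1$. Since $w$ is bounded, H{\"o}lder's inequality and~\eqref{eq:w} give
\begin{equation}
\int_R^{2R} \la |w|^2|\nabla\bar v| \ra \,dx_2 \leq C_p R^{a(1-\frac1p)} R^{\frac1p-\frac12}.
\end{equation}
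The exponent is negative for large $p$. Summing over dyadic $R$, we obtain
\begin{equation}
\label{eq:Pi}
\tot{|w|^2|\nabla\bar v|} < \infty, \quad \text{ and we define } \quad \Pi = \tot{w\otimes w : \nabla\bar v}.
\end{equation}

\subsubsection*{Step 3: The averaged equation}

For $R \geq 2$, let $\eta = \eta_0(x_2/R)$. Here, $0 \leq \eta_0 \leq 1$ is smooth, equal to one on $[0,1]$, and zero on $[2,\infty[$. Let $\chi$ be one of $\eta\psi$, $\eta\tilde\psi$, or $\eta\Theta(\bar\psi)$, where $\Theta$ is smooth and $\Theta(0)=0$. We multiply $\chi$ by a cut-off in $x_1$ at scale $X$ and insert it in~\eqref{eq:weak}. We then integrate over $0<t<1$, take expectations, divide by $X$, and let $X\to\infty$. The result is
\begin{equation}
\label{eq:avg}
\tot{(\p_t\psi+\omega)\Delta\chi} = \tot{(v\cdot\nabla v)\cdot\curl\chi}.
\end{equation}

For $\xi = \psi$ or $\xi = \tilde\psi$, we have
\begin{equation}
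\tot{\p_t\xi_\epsilon \,\Delta(\eta\xi_\epsilon)} = -\tfrac12\tot{\eta\,\p_t|\nabla\xi_\epsilon|^2} - \tot{\eta'\xi_\epsilon\,\p_t\p_2\xi_\epsilon} = \tot{\eta'\,\p_t\xi_\epsilon\,\p_2\xi_\epsilon}.
\end{equation}
We let $\epsilon\to0$ and use $\p_t\xi = \p_t\psi$ and $\la\bar v_1\p_t\psi\ra = 0$. In both cases, \eqref{eq:psit} and~\eqref{eq:w} give
\begin{equation}
\label{eq:time}
\left| \tot{\p_t\psi\,\Delta(\eta\xi)} \right| = \left| \tot{\eta'\,\p_t\psi\,w_1} \right| \leq CR^{\frac{a-1}{2}}\log R \to 0 \; \text{ as } R\to\infty.
\end{equation}

\subsection{Energy estimates}

\subsubsection*{Step 4: The dissipation is finite}

Take $\chi = \eta\psi$. Then $\Delta\chi = -\eta\omega+2\eta'v_1+\eta''\psi$ and $\curl\chi = \eta v+\eta'\psi e_1$. Since $v\cdot\nabla\psi=0$, integration by parts turns~\eqref{eq:avg} into
\begin{equation}
\tot{\eta\omega^2} = \tot{\p_t\psi\,\Delta\chi} + \tot{\omega(2\eta'v_1+\eta''\psi)} + \tfrac12\tot{\eta'v_2|v|^2} + \tot{\eta''\psi v_1v_2}.
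\end{equation}
The last three integrands are $\mathrm{O}(1/R)$ and supported in $R \leq x_2 \leq 2R$. Together with~\eqref{eq:time}, this yields
\begin{equation}
\label{eq:finite}
\tot{\bar\omega^2}+\tot{\tilde\omega^2} = \tot{\omega^2} < \infty.
\end{equation}
By the Cauchy-Schwarz inequality on $[0,R_0]$ and $[R_0,2R]$, with $R_0$ large and fixed, it follows that
\begin{equation}
\label{eq:littleo}
m(R) := \int_0^{2R} \la|\bar\omega|\ra \,dx_2 = o(\sqrt R) \; \text{ as } R\to\infty.
\end{equation}

\subsubsection*{Step 5: Energy identity for the fluctuation}

Take $\chi = \eta\tilde\psi$. Since $\la\omega\tilde\omega\ra = \la\tilde\omega^2\ra$, the left-hand side of~\eqref{eq:avg} is
\begin{equation}
-\tot{\eta\tilde\omega^2} + \tot{\p_t\psi\,\Delta\chi} + \tot{\omega(2\eta'w_1+\eta''\tilde\psi)}.
\end{equation}
By~\eqref{eq:w} and~\eqref{eq:finite}, the last term is $\mathrm{O}(R^{\frac a2-1})$. Hence, the left-hand side tends to $-\tot{\tilde\omega^2}$.

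On the right-hand side, $\curl\chi = \eta w+\eta'\tilde\psi e_1$, and $\bar v\cdot\nabla\bar v$ contributes nothing. The remaining terms are $v\cdot\nabla w+w\cdot\nabla\bar v$. Integrating by parts, we obtain
\begin{equation}
\tot{\eta\, w\otimes w:\nabla\bar v} - \tfrac12\tot{\eta'v_2|w|^2} - \tot{(w_1v+\bar v_1w)\cdot\nabla(\eta'\tilde\psi)}.
\end{equation}
By~\eqref{eq:w}, the last two terms are $\mathrm{O}(R^{a-1})$. By~\eqref{eq:Pi}, the first tends to $\Pi$. Therefore,
\begin{equation}
\label{eq:fluct}
\tot{\tilde\omega^2} = -\Pi.
\end{equation}

\subsubsection*{Step 6: Energy identity for the mean flow}

Fix a smooth odd function $\Theta_1$ with $0\leq\Theta_1'\leq1$, $\Theta_1'=1$ on $[-1,1]$, and $\Theta_1'=0$ outside $[-2,2]$. Set $\Theta_L(s) = L\Theta_1(s/L)$, so that $|\Theta_L|\leq2L$ and $|\Theta_L''|\leq C/L$. We choose
\begin{equation}
L = \sqrt R, \qquad \chi = \eta\,\Theta_L(\bar\psi).
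\end{equation}
Below, $\Theta$, $\Theta'$, and $\Theta''$ stand for $\Theta_L$ and its derivatives evaluated at $\bar\psi$. We have
\begin{equation}
\Delta\chi = -\eta\Theta'\bar\omega + \eta\Theta''|\bar v|^2 + 2\eta'\Theta'\bar v_1 + \eta''\Theta, \qquad \phi := \curl\chi = \eta\Theta'\bar v+\eta'\Theta e_1.
\end{equation}

Since $\chi$ is independent of time, the left-hand side of~\eqref{eq:avg} equals $\tot{\bar\omega\Delta\chi}$. The right-hand side equals
\begin{equation}
\tot{(\bar v\cdot\nabla\bar v)\cdot\phi} + \tot{(w\cdot\nabla w)\cdot\phi} = -\tot{\eta'\Theta\,\bar\omega\bar v_2} - \tot{w\otimes w:\nabla\phi},
\end{equation}
where we used~\eqref{eq:lamb} and $\bar v\cdot\nabla\bar\psi=0$. Hence,
\begin{equation}
\label{eq:meanid}
\tot{\eta\Theta'\bar\omega^2} = \tot{w\otimes w:\nabla\phi} + I_1+I_2,
\end{equation}
where
\begin{equation}
I_1 = \tot{\bar\omega(\eta'\Theta\bar v_2+2\eta'\Theta'\bar v_1+\eta''\Theta)}, \qquad I_2 = \tot{\eta\Theta''\bar\omega|\bar v|^2}.
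\end{equation}

The term $I_1$ is the flux through the top of the stream tube. By~\eqref{eq:littleo},
\begin{equation}
|I_1| \leq C\frac LR\, m(R) \to 0.
\end{equation}
The term $I_2$ is the viscous exchange across its sides. To estimate it, we first bound the kinetic energy in the tube:
\begin{equation}
\begin{aligned}
\tot{\eta|\bar v|^2\mathbf 1_{\{|\bar\psi|\leq2L\}}} &\leq \tot{\eta\nabla\bar\psi\cdot\nabla\Theta_{2L}(\bar\psi)} \\
&= \tot{\eta\,\Theta_{2L}(\bar\psi)\bar\omega} - \tot{\eta'\Theta_{2L}(\bar\psi)\bar v_1} \leq CL\big(m(R)+1\big).
\end{aligned}
\end{equation}
Since $\bar v$ is bounded and $\Theta''$ is supported in $\{|\bar\psi|\leq2L\}$, we obtain
\begin{equation}
|I_2| \leq \frac CL \,\tot{\bar\omega^2}^{\frac12} \big( L(m(R)+1) \big)^{\frac12} \leq C\left(\frac{m(R)+1}{\sqrt R}\right)^{\frac12} \to 0.
\end{equation}

Finally, $\nabla\phi-\eta\Theta'\nabla\bar v$ is bounded by $C/L$ and vanishes for $x_2\geq2R$. Its contribution to~\eqref{eq:meanid} is $\mathrm{O}(R^{a-\frac12})$ by~\eqref{eq:w}. At each fixed height, $\eta\Theta'=1$ for large $R$, because $|\bar\psi|\leq Ax_2$. Using \eqref{eq:Pi}, \eqref{eq:finite}, and dominated convergence in~\eqref{eq:meanid}, we conclude that
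\begin{equation}
\label{eq:mean}
\tot{\bar\omega^2} = \Pi.
\end{equation}

\subsection{Conclusion}

Adding~\eqref{eq:fluct} and~\eqref{eq:mean} gives $\tot{\omega^2}=0$. Thus, almost surely, $v_1-iv_2$ is holomorphic in $\R^2_+$ at every time. It vanishes on the boundary, so $v\equiv0$. This proves Theorem~\ref{thm:liouville}. \qed

\begin{remark}
Every stationary law satisfies~\eqref{eq:hyp} with $a=1$. For that exponent, the conclusion fails because of the parasitic solution $v=\big(\cos t-e^{-x_2/\sqrt2}\cos(t-x_2/\sqrt2)\big)e_1$, taken with a random phase. We do not know what happens for $1/2\leq a<1$.
\end{remark}

\section{Localised criterion and mild bounded ancient solutions}
\label{sec:criterion}

\subsection{Vanishing of the wall stress}

The local form of Theorem~\ref{thm:main} makes no reference to an Euler solution.

\begin{theorem}[Localised criterion]
\label{thm:local}
Let $\Omega\subset\R^2$ be a bounded smooth domain and $\Gamma\subset\p\Omega$ a finite union of arcs. Assume~\eqref{eq:nse} and~\eqref{eq:bounded}. If condition (ii) or (iii) of Theorem~\ref{thm:main} holds with $J^\Gamma_\nu$ in place of $J_\nu$, then
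\begin{equation}
\label{eq:stresszero}
\lim_{\nu\to0} \int_\nu^T\int_\Gamma \nu|\nabla u^\nu| \,d\sigma\,dt = 0.
\end{equation}
\end{theorem}

\begin{proof}
By~\eqref{eq:stresslimit}, it suffices to show that every law $\bP$ from Proposition~\ref{pro:law} is concentrated on $v\equiv0$. By Theorem~\ref{thm:liouville}, it suffices to verify~\eqref{eq:hyp}. Under (iii), this is immediate from~\eqref{eq:Jlimit}.

Suppose that (ii) holds for the pair $(K_0,S_0)$. By~\eqref{eq:Jlimit}, invariance, and continuity, we have almost surely
\begin{equation}
\label{eq:period}
v(x,t+S_0) = v(x,t)
\end{equation}
whenever $x_2\leq K_0$. By Kahane's theorem~\cite{kahane}, a bounded weak solution with locally square integrable gradient is real analytic in $x$ in the interior of its domain, for almost every time. Hence, \eqref{eq:period} holds throughout $\R^2_+\times\R$. We may therefore restrict to $S\leq S_0$ in~\eqref{eq:hyp}. The last assertion of Proposition~\ref{pro:law} now gives~\eqref{eq:hyp} with $a=0$.
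\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:local} with $\Gamma=\p\Omega$ and Lemma~\ref{lem:relative} show that each of (ii) and (iii) implies (i). Conversely, assume (i). Since $U$ conserves energy, the energy inequality gives $\nu\int_0^T\norm{\nabla u^\nu}_{L_2}^2\,dt\to0$. By Poincar{\'e}'s inequality in the layer,
\begin{equation}
J_\nu(K,S) \leq CK^2\nu\int_0^T\norm{\nabla u^\nu}_{L_2}^2\,dt \to 0
\end{equation}
for all $K,S>0$. This gives (ii) and (iii).
\end{proof}

\subsection{Mild bounded ancient solutions}

We regard a mild bounded ancient solution in $\R^2_+$ as one in $\R^3_+$ which is independent of one tangential direction and has no component along it. We use the following facts from Barker and Seregin~\cite{barkerseregin}. Such a solution is smooth, with bounded derivatives. Its pressure is $p^1+p^2$, where $p^1$ is bounded in ${\rm BMO}$ uniformly in time, $\nabla p^2$ is bounded for $x_2\geq1$, and $\sup_{x_1}|\nabla p^2|\to0$ as $x_2\to\infty$ at each time.

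\begin{proof}[Proof of Corollary~\ref{cor:periodic}]
We extend $v$ periodically to an element of some $\cS(A)$.

\emph{Step 1: Absence of a parasitic part.} Let $\zeta_R=R^{-2}\zeta(x/R)$, where $\zeta\in C^\infty_0(\R^2_+)$ has integral one. By the equation and the properties of the pressure, $\int\p_tv_1\,\zeta_R\,dx$ is uniformly bounded and tends to zero at each time as $R\to\infty$. On the other hand, \eqref{eq:feps} gives
\begin{equation}
\int\p_t(v_1)_\epsilon\,\zeta_R\,dx = -\int\p_t\psi_\epsilon\,\p_2\zeta_R\,dx = f_\epsilon(t)+\mathrm{O}(R^{-1}\log R).
\end{equation}
Hence, $f_\epsilon\equiv0$, and~\eqref{eq:psit} holds.

\emph{Step 2: Decay of the time derivative.} By~\eqref{eq:weak}, the function $G=\p_t\psi+\omega$ solves $\Delta G=\div b$ with $|b|\leq C|\nabla v|$. Let $Z$ be as in Lemma~\ref{lem:decay}, and let $Z'$ be the concentric cylinder with half the radius. Caccioppoli's inequality gives
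\begin{equation}
\fint_{Z'}|\nabla G|^2 \leq C\fint_Z|\nabla v|^2 + CR^{-2}\log^2(2+R) \leq CR^{-1}.
\end{equation}
Since $\p_tv=\curl(G-\omega)$, we obtain $\fint_{Z'}|\p_tv|^2\leq C/R$. This bound and the periodicity pass to all limits of translates of $v$.

\emph{Step 3: Averaging.} Suppose that~\eqref{eq:meanzero} fails along $X_k\to\infty$ and $b_k\in\R$. We translate $v$ by $(x_1,t)$ chosen uniformly from $[b_k,b_k+X_k]\times[-P,0]$. Along a subsequence, the resulting laws converge to a stationary law which is not concentrated on zero. By Step~2, $\int_R^{2R}\la|\p_tv|^2\ra\,dx_2\leq C$ for all $R\geq1$. By periodicity, the left-hand side of~\eqref{eq:hyp} is then at most $C(1+P^2)\log(2+R)$. This contradicts Theorem~\ref{thm:liouville}.

Finally, by~\eqref{eq:meanzero} and Poincar{\'e}'s inequality, $|v|^2$ has zero mean in $x_1$ after integration over $]0,H[\times]-P,0[$. A non-negative almost periodic function with zero mean vanishes. This proves the last assertion.
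\end{proof}

We close with the relation between the full conjecture and the inviscid limit. It is a direct application of~\cite{albrittonbarker} and is not used above.

\begin{pro}
\label{pro:mild}
Let $\Omega\subset\R^3$ be a bounded smooth domain, and assume \eqref{eq:nse}--\eqref{eq:bounded}. If the inviscid limit fails, then there is a non-trivial mild bounded ancient solution in $\R^3_+$.
\end{pro}

\begin{proof}
By Lemma~\ref{lem:relative} and~\eqref{eq:katoscale}, along a subsequence there are points $x_\nu\in\p\Omega$ and times $t_\nu\geq\sqrt\nu$ with $\nu|\nabla u^\nu(x_\nu,t_\nu)|\geq c>0$. We rescale rigidly about $(x_\nu,t_\nu)$ as in~\eqref{eq:rigid}. The resulting solutions $v_\nu$ are uniformly bounded, their domains converge to $\R^3_+$, and their initial times tend to $-\infty$.

It is proved in~\cite[Section 4, Steps 3--5]{albrittonbarker} that such a sequence of solutions, on dilates of a fixed bounded $C^3$ domain, has a subsequence converging locally uniformly to a mild bounded ancient solution in $\R^3_+$. By~\eqref{eq:katoscale}, $|v_\nu(\delta e_3,0)|\geq c\delta-C\delta^{3/2}$ for fixed small $\delta>0$. Hence, the limit is non-trivial.
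\end{proof}

\appendix

\section{Dirichlet problem with non-decaying data}
\label{sec:dirichlet}

\begin{lemma}
\label{lem:dirichlet}
Let $G\in C(\overline{\R^2_+})$ satisfy $|G|\leq C_0(1+x_2)$ for some $C_0$, and $|G|\leq A$ on $\{x_2=0\}$. Suppose that $\Delta G=\div\div F$ with $|F|+|\nabla F|\leq A$. Then there exists $f\in\R$ such that
\begin{equation}
|G(x)-fx_2|\leq CA\log(2+x_2),
\end{equation}
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $\cG(x,y)=\frac1{2\pi}\log(|y-x|/|y-x^*|)$, where $x^*=(x_1,-x_2)$. With $r=|y-x|$, we have
\begin{equation}
|\nabla_y\cG|+r|\nabla_y^2\cG|\leq\frac{Cx_2}{r\max(r,x_2)}.
\end{equation}
Let $F_N$ be $F$ multiplied by a smooth cut-off at radius $N\geq1$, and define
\begin{equation}
G_N(x)=-\int_{\R^2_+}\nabla_y\cG(x,y)\cdot\div F_N(y)\,dy.
\end{equation}
Then $\Delta G_N=\div\div F_N$, and $G_N=0$ on the boundary.

We split the integral smoothly at $r\sim1$. The inner part is at most $CA$. In the outer part, we integrate by parts. The boundary term is at most $CA$, since $|\nabla_y\cG|$ is the Poisson kernel on $\{y_2=0\}$. The remaining terms are bounded by
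\begin{equation}
CA+CA\int_1^\infty\frac{x_2\,dr}{r\max(r,x_2)}\leq CA\log(2+x_2).
\end{equation}

By local $W^1_p$ estimates, a subsequence of $G_N$ converges locally uniformly in $\overline{\R^2_+}$ to a function $G_\infty$ with the same bound. Let $h$ be the Poisson extension of the boundary values of $G$, so that $|h|\leq A$. Then $G-G_\infty-h$ is harmonic, vanishes on the boundary, and is $\mathrm{O}(1+x_2)$. By odd reflection and Liouville's theorem, it is a multiple of $x_2$.
\end{proof}

\section{Wall stress and the inviscid limit}
\label{sec:relative}

The next lemma is well known, see~\cite{temamwang,bardostiti}. We include the proof in order to account for the initial time layer.

\begin{lemma}
\label{lem:relative}
Let $n=2,3$, and assume \eqref{eq:nse}--\eqref{eq:bounded}. If~\eqref{eq:stresszero} holds with $\Gamma=\p\Omega$, then the inviscid limit holds.
\end{lemma}

\begin{proof}
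Let $0\leq t_\nu\leq\nu$. Testing~\eqref{eq:nse} with a fixed divergence-free field in $C^\infty_0(\Omega)$ shows that $u^\nu(\cdot,t_\nu)\rightharpoonup U(\cdot,0)$ in $L_2(\Omega)$. By the energy inequality and~\eqref{eq:data}, the convergence is strong. Hence, $\sup_{0\leq t\leq\nu}\norm{u^\nu-U}_{L_2}\to0$.

For $t\geq\nu$, the solution is smooth. With $e=u^\nu-U$ and $\mathbf n$ the outer normal,
\begin{equation}
\frac12\frac d{dt}\norm{e}_{L_2}^2 = -\nu\norm{\nabla u^\nu}_{L_2}^2+\nu\int_\Omega\nabla u^\nu:\nabla U-\nu\int_{\p\Omega}\p_{\mathbf n}u^\nu\cdot U-\int_\Omega(e\cdot\nabla U)\cdot e.
\end{equation}
The right-hand side is at most $C\nu+C\int_{\p\Omega}\nu|\nabla u^\nu|+C\norm{e}_{L_2}^2$. Gronwall's lemma completes the proof.
\end{proof}

\end{document}
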